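\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\CT}{\ensuremath{\mathrm{CT}^k_{n,t,\epsilon}}}
\newcommand{\GT}{\ensuremath{\mathrm{GT}^k_{d,\epsilon}}}

\begin{document}

\title{Quantum Communication Complexity of\\ Multiparty Distribution Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
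Belovs, Castellanos, Le Gall, Malod and Sherstov showed that two players with classical samples can test closeness of low-norm distributions using quadratically fewer qubits than bits. We consider this task when the samples are spread over many players. Each of two distributions over $[n]$ is observed by $k$ players, who get $t$ samples each, and a coordinator must tell whether the distributions coincide or are $\epsilon$-far. We show that $\tilde O(1+n/(k^{3/2}t\epsilon^2))$ qubits per player suffice, for arbitrary distributions and down to the optimal total number of samples. For $t\ge n$ we prove a matching lower bound, allowing unlimited interaction and prior entanglement, while classical protocols need $\tilde\Omega(n^2/(k^2t^2\epsilon^4))$ bits per player. The advantage per player can therefore be exponential: polylogarithmically many qubits can be enough where a classical player needs, up to logarithmic factors, as many bits as it has samples. We also determine the quantum complexity of distributed Gaussian mean testing, where an exponential advantage per player appears already at constant distance.
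\end{abstract}

\section{Introduction}

\paragraph{Background.}
In closeness testing, one receives samples from unknown distributions $p$ and $q$ over $[n]$ and has to distinguish $p=q$ from $\|p-q\|_1\ge\epsilon$. The optimal number of samples is $\Theta(\max(n^{2/3}\epsilon^{-4/3},\sqrt n\,\epsilon^{-2}))$ \cite{CDVV14,DK16}. Andoni, Malkin and Nosatzki \cite{AMN19} gave $t$ samples of $p$ to one player and $t$ samples of $q$ to another, and solved the problem with $\tilde O(1+n^2/(t^2\epsilon^4))$ bits of communication. Belovs, Castellanos, Le Gall, Malod and Sherstov \cite{BCLMS20} reduced this to $\tilde O(1+n/(t\epsilon^2))$ qubits when one of the distributions has small $l_2$-norm. They proved that this is optimal for $\epsilon=1/2$, so that with two players the advantage stops at quadratic, and they asked whether the assumption on the norm is needed.

Most work on distributed testing concerns a large number of players, and the usual constraint is the bandwidth of each one \cite{DGKR19,ACT20,SVZ23,Vuu24,CN26}. A benchmark in this setting is Gaussian mean testing, which we denote \GT. Each of $k$ players gets one sample from $\Nor(\mu,I_d)$, and a coordinator has to distinguish $\mu=0$ from $\|\mu\|_2\ge\epsilon$. Without constraints, $\Theta(\sqrt d/\epsilon^2)$ players are needed. With public coins and one message of $b\le d$ bits per player, the number rises to $\Theta(d/(\sqrt b\,\epsilon^2))$ for $\epsilon\le1$ \cite{ACT20,SVZ23}. Classical players thus make full use of their data only by sending a constant number of bits for every coordinate.

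\paragraph{Our results.}
We show that with many players the quantum advantage in bandwidth is no longer limited to a square root. In the problem \CT{} there are $2k$ players and a coordinator. Players $A_1,\dots,A_k$ get $t$ samples each from $p$, and players $B_1,\dots,B_k$ get $t$ samples each from $q$. All samples are classical and independent. Our protocol assumes only that the total number of samples is a large enough constant $C$ times the optimal one:
\begin{equation}\label{eq:threshold}
kt\ge C\max(n^{2/3}\epsilon^{-4/3},\sqrt n\,\epsilon^{-2}).
\end{equation}

\begin{theorem}\label{th:main}
Under condition \eqref{eq:threshold}, there is a quantum protocol without prior entanglement that solves \CT{} for arbitrary $p$ and $q$ with $\tilde O\big(1+\frac{n}{k^{3/2}t\epsilon^2}\big)$ qubits per player.
\end{theorem}

The case $k=1$ removes the norm assumption of \cite{BCLMS20}, but our main interest is the exponent of $k$. The next theorem shows that this exponent is optimal, and that the bound is a factor $\sqrt k$ \emph{below} the square root of the classical cost.

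\begin{theorem}\label{th:lb}
Let $t\ge n\ge2$, $k\ge1$ and $\epsilon\le1/2$. Every quantum protocol for \CT, with any number of rounds and any prior entanglement, uses $\tilde\Omega\big(\frac{n}{k^{3/2}t\epsilon^2}\big)$ qubits per player. Every classical protocol uses $\tilde\Omega\big(\frac{n^2}{k^2t^2\epsilon^4}\big)$ bits per player.
\end{theorem}

For example, take $t=n$, $k=\lceil Cn\rceil$ and $\epsilon=n^{-3/4}$, so that the total number of samples is optimal up to a constant. Each player has an input of $O(n\log n)$ bits. Classical protocols need $\tilde\Omega(n)$ bits per player, and $\mathrm{polylog}(n)$ qubits per player suffice.

For Gaussian mean testing we obtain tight bounds for every number of players above the statistical threshold.

\begin{theorem}\label{th:gauss}
Let $\epsilon\le1$ and $k\ge2$. Every quantum protocol for \GT{} uses $\Omega\big(1+\frac{d}{k^{3/2}\epsilon^2}\big)$ qubits per player, and every classical protocol uses $\Omega\big(\frac{d^2}{k^2\epsilon^4}\big)$ bits per player. If $k\ge C\sqrt d/\epsilon^2$, then $\tilde O\big(1+\frac{d}{k^{3/2}\epsilon^2}\big)$ qubits per player suffice, without prior entanglement.
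\end{theorem}

In other words, with $b\ge\mathrm{polylog}(d/\epsilon)$ qubits per player the optimal number of players is
\[
\tilde\Theta\Big(\Big(\frac{d}{b\epsilon^2}\Big)^{2/3}+\frac{\sqrt d}{\epsilon^2}\Big).
\]
For constant $\epsilon$ and $k=\lceil d^{2/3}\rceil$, the cost per player is $\mathrm{polylog}(d)$ qubits against $\Omega(d^{2/3})$ bits. These exponential gaps concern the communication of each player. Between our bounds on the \emph{total} communication the gap is at most quadratic.

\paragraph{Overview of our main techniques.}
Both tests come down to estimating $\|x_1+\dots+x_m\|_2^2$ with relative error $\alpha$, where the players' vectors are nearly orthogonal. The classical sketch of \cite{AMS99} costs about $1/\alpha^2$ bits per player. Running it in superposition, as in \cite{Mon16,BCLMS20}, costs about $1/\alpha$ qubits, since every quantum query involves every player.

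We do not simulate queries. Our coordinator keeps a coherent state with about $1/\alpha$ photons, the \emph{bus}, and the players add their vectors to its amplitude one after another. Adding the sum twice, with a rotation in between, produces a phase proportional to its squared norm. Each vector is about $\sqrt m$ times shorter than the sum, and we show that a player can add it exactly while receiving only a $1/\sqrt m$ fraction of the photons. This gives $1/(\alpha\sqrt m)$ photons per player. To handle arbitrary distributions, we map the counts to bounded features and give smaller weights to frequent elements. Collecting the weights would be too expensive, so they are computed in superposition, and only for the elements that currently carry a photon.

The optical ingredients are known. Phases produced by displacements underlie bus-mediated gates \cite{SNB06} and the estimation of products of averages in \cite{ZYC20}. Displacing through a beam splitter is described in \cite{Par96}, and coherent states were used for communication protocols in \cite{AL14}. The saving of $\sqrt m$ is akin to the cheap implementation of weak nonlocal gates \cite{CDKL01} and to distributed sensing \cite{ZZS18}. Our weights are a variant of the flattening method of \cite{DK16}.

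The lower bound needs a method that sees all players at once, because two groups of players can solve the problem with $\tilde O(1/\alpha)$ qubits between them, and we need $\sqrt m/\alpha$ in total. We join the two hypotheses by a path of input distributions along which each player, taken alone, sees only a resampling of Gaussian noise. After fixing all hidden variables and projecting away a small part of the entangled state, the acceptance probability along the path is close to a polynomial whose degree is linear in the communication. Bernstein's inequality then applies. The resulting statement, Theorem~\ref{th:path}, can be viewed as a multiparty relative of the methods of Razborov \cite{Raz03} and Sherstov \cite{She11}.

The separations also require a classical lower bound against interactive protocols. It extends the simultaneous-message bounds of \cite{SVZ23,Vuu24} and the two-party bounds of \cite{CR12,HLPS19}. We include a short proof in Appendix~\ref{app:classical}.

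\paragraph{Relation with known quantum advantages.}
Exponential savings in communication have long been known for specially designed problems \cite{Raz99}. More recently they were shown for memory in learning from classical data \cite{ZZN26}. For distributed gradients, \cite{GP26} obtains a factor of two for exact aggregation, a quadratic saving for a two-party inner product test, and an exponential one-way saving for a task based on hidden matching. The distributed testers of \cite{DSW26} receive quantum states as samples. In our results the samples are classical, the tasks are standard statistical tests, and the classical protocols we compare with may be fully interactive.

\paragraph{Open problems.}
When $t$ is much smaller than $n$ and $k$ grows, we do not know whether Theorem~\ref{th:main} is optimal. Also, our protocols visit the players sequentially. We do not know how much of the advantage remains with a constant number of parallel rounds.

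\section{Preliminaries}

\subsection{Definitions and Notations}

A quantum protocol involves $m$ players and a coordinator who has no input. The parties have finite-dimensional registers of any size and start in a fixed pure state, possibly entangled across all of them. The protocol is a sequence of \emph{calls}. Before each call the coordinator performs a general measurement, which may depend on earlier outcomes. The outcome either ends the protocol with an answer or names a player. In the second case the coordinator sends a qubit to that player, who applies a unitary to the qubit and its own register and returns the qubit. The unitary depends (measurably) on the player's input and on the number of calls it has received.

The \emph{total cost} is the largest possible number of calls, and the \emph{cost per player} is the largest possible number of calls to one player. Up to a constant factor, this model includes all protocols with a fixed schedule of messages, including messages between players. Classical protocols may use public coins and a shared blackboard, and we count the bits that the players write. A protocol solves a testing problem if it is correct with probability at least $2/3$, over the samples and its own randomness. It \emph{accepts} when it answers $p=q$ or $\mu=0$.

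We write $\|\cdot\|$ for the Euclidean and the operator norm, and $\langle\beta,\gamma\rangle=\sum_l\overline{\beta_l}\gamma_l$. The symbols $\tilde O,\tilde\Omega,\tilde\Theta$ hide factors polylogarithmic in the parameters. If $H$ is a Poisson variable or a sum of independent indicators, the Chernoff bound gives
\begin{equation}\label{eq:tail}
\Pr[H\ge N]\le2^{-N}\qquad\text{for }N\ge6\,\E H.
\end{equation}
We use the following form of the \emph{hybrid argument}. Suppose that some unitaries of an ideal computation are replaced by other unitaries. If each replacement agrees with the original on a subspace that carries all but $\zeta$ of the squared norm of the ideal state at that time, then each contributes at most $2\sqrt\zeta$ to the distance between the final states.

\subsection{Coherent States}

A register with $D$ modes has an orthonormal basis $\ket{\mathbf n}$ indexed by $\mathbf n\in\mathbb N^D$, where $n_l$ is called the number of photons in mode $l$. The coherent state with amplitude $\beta\in\mathbb C^D$ is
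\[
\ket\beta=e^{-\|\beta\|^2/2}\sum_{\mathbf n}\prod_l\frac{\beta_l^{n_l}}{\sqrt{n_l!}}\;\ket{\mathbf n}.
\]
Measuring it gives independent counts $n_l\sim\Poi(|\beta_l|^2)$. The states with at most $N$ photons span a space of dimension at most $(D+1)^N$, which fits into $\lceil N\log_2(D+1)\rceil$ qubits. We need two standard families of unitaries, the displacements $\mathcal D(\gamma)$ for $\gamma\in\mathbb C^D$ and the beam splitters $\mathcal B_\eta$ for $\eta\in[0,1]$:
\begin{align*}
\mathcal D(\gamma)\ket\beta&=e^{\ii\im\langle\beta,\gamma\rangle}\ket{\beta+\gamma},\\
\mathcal B_\eta\ket\beta\ket{\beta'}&=\ket{\sqrt{1-\eta}\,\beta-\sqrt\eta\,\beta'}\;\ket{\sqrt\eta\,\beta+\sqrt{1-\eta}\,\beta'}.
\end{align*}

\subsection{Two Known Subroutines}

\begin{lemma}[\cite{AMS99}]\label{lem:ams}
Suppose that player $j$ holds $x_j\in\RR^D$ with $\|x_j\|\le MR$, where $M\ge1$ and $R$ are known. With $O(\log^2(2mDM))$ bits per player, the coordinator can mark every partial sum $x_1+\dots+x_j$ as large or small so that, with probability at least $0.999$, all large ones have norm above $R$ and all small ones have norm below $2R$.
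\end{lemma}

Indeed, the coordinator sends the seeds of $O(\log 2m)$ sign vectors with $4$-wise independent entries. Each player returns the inner products of its vector with them, rounded to multiples of $R/(100m)$. By linearity the coordinator obtains the sketch of every partial sum.

\begin{lemma}[\cite{BCW98,GW02}]\label{lem:intersect}
Suppose that two parties hold subsets of $[n]$ of sizes at most $N$ and $N'$, with at most $h$ common elements. There is a unitary protocol with $O(\sqrt{h\min(N,N')}\log n)$ qubits after which both know the intersection with certainty.
\end{lemma}

Here the party with the smaller bound $M=\min(N,N')$ runs exact Grover search \cite{BHMT02} on its list, tuned to $s$ solutions for $s=\min(h,M),\dots,2,1$, and crosses out the solutions it finds. A query costs $O(\log n)$ qubits. At most $s$ solutions remain before the search tuned to $s$, so none remains at the end.

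\section{Quantum Protocol}

This section proves Theorem~\ref{th:main} and the upper bound in Theorem~\ref{th:gauss}. Both use a procedure for estimating a weighted norm. For weights $w\in[0,1]^D$ put $\varphi_l=\arcsin w_l$. The \emph{weight gate} acts on a qubit with basis $\ket c$, $c=\pm1$, and a register with $D$ modes by
\[
W\ket c\ket{\mathbf n}=\exp\Big(-\frac{\ii c}2\sum_l n_l\varphi_l\Big)\ket c\ket{\mathbf n}.
\]
On a coherent state it multiplies $\beta_l$ by $e^{-\ii c\varphi_l/2}$. If the coordinator knows $w$, this gate needs no communication.

\begin{theorem}\label{th:norm}
Let $\Delta>0$ and $0<r\le R$ be known. Suppose that player $j\in[m]$ holds $x_j\in\RR^D$ with $\|x_j\|\le r$, and let $S=x_1+\dots+x_m$. There is a protocol with $\tilde O(1+rR/\Delta)$ qubits per player and $\tilde O(1)$ uses of $W^{\pm1}$ by the coordinator that, with probability at least $0.99$, either outputs $Q=\sum_lw_lS_l^2$ with additive error at most $\Delta$, or correctly reports that some partial sum has norm above $R$. The hidden factors are polylogarithmic in $m$, $D$ and $2+R^2/\Delta$.
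\end{theorem}

\subsection{Description of the Whole Protocol}\label{sub:whole}

If $t\le\log_2(200k)$, the players send all their samples and the coordinator runs the tester of \cite{CDVV14}. Otherwise set
\[
u=t/18,\qquad \nu=\min(n,u),\qquad \alpha=\frac{ku\epsilon^2}n,\qquad \Delta=c_0\alpha k\nu,\qquad K=\Big\lceil\frac{C_0}{\alpha^2u}\Big\rceil,
\]
where $c_0$ and $C_0$ are the constants of Lemma~\ref{lem:stat} below. For large enough $C$, condition \eqref{eq:threshold} gives
\begin{equation}\label{eq:params}
\alpha^2\min(n,ku)\ge C_0,\qquad\text{and hence}\qquad K\le k,\quad uK\le u+n.
\end{equation}

Each player forms three batches of independent $\Poi(u)$ sizes. By \eqref{eq:tail}, some player runs out of samples with probability at most $0.01$. We count this event as an error, and otherwise analyze the batches as if the supply of samples were unlimited. Let $X^{(b)}_{j,i}$ and $Y^{(b)}_{j,i}$ be the numbers of occurrences of $i\in[n]$ in batch $b$ of $A_j$ and of $B_j$. These are independent Poisson variables with means $up_i$ and $uq_i$. We call the pair $(A_j,B_j)$ \emph{site} $j$.

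The first two batches provide the vectors. With $\mathbf e_0,\mathbf e_1,\dots$ the standard basis, define $\phi(0)=0$ and $\phi(x)=\mathbf e_0+\mathbf e_{\lfloor\sqrt x\rfloor}$ for integers $x\ge1$, and put
\[
T_i^{(b)}=\sum_{j=1}^k\Big(\phi(X^{(b)}_{j,i})-\phi(Y^{(b)}_{j,i})\Big),\qquad b=1,2.
\]
The third batch provides the weights. Each $i\in[n]$ gets an independent uniform offset $o_i\in\{0,\dots,k-1\}$, which for now we treat as shared randomness. The \emph{window} of $i$ consists of the sites $o_i+1,\dots,o_i+K-1$ modulo $k$. Let $\tau_i$ be the least $\tau\in[K-1]$ such that $i$ occurs in a third batch at site $o_i+\tau$, and let $\tau_i=K$ if there is none. Our statistic is
\[
Z=\sum_{i=1}^nw_i\,\langle T_i^{(1)},T_i^{(2)}\rangle,\qquad w_i=\tau_i/K.
\]
The following purely classical lemma is proved in Appendix~\ref{app:stat}.

\begin{lemma}\label{lem:stat}
There are absolute constants $c_0,C_0>0$ such that, under \eqref{eq:params}, the following holds with probability at least $0.97$. If $p=q$, then $Z\le\Delta$. If $\|p-q\|_1\ge\epsilon$ and $u\|p-q\|^2\le45^2$, then $Z\ge4\Delta$.
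\end{lemma}

Each of the vectors $T^{(1)}\pm T^{(2)}$ is a sum of $2k$ vectors, one per player, which we order as $A_1,B_1,A_2,B_2,\dots$ If no player runs out of samples, these vectors have dimension $D=n(1+\lfloor\sqrt t\rfloor)$ and norm at most $2\sqrt{2\min(n,t)}\le12\sqrt\nu$. All coordinates that belong to the element $i$ get the weight $w_i$.

\begin{algorithm}[H]
\caption{\bf Quantum Protocol for Multiparty Closeness Testing}
\begin{algorithmic}[1]
\State The players form their batches. If one of them runs out of samples, reject.
\State Apply Lemma~\ref{lem:ams} with $R=15\sqrt{ku}$ to the sum $\sum_j(X_j^{(1)}-Y_j^{(1)})$. If the full sum is marked large, reject.
\State For both signs, estimate $Q_\pm=\sum_iw_i\|T_i^{(1)}\pm T_i^{(2)}\|^2$ within $\Delta$, using Theorem~\ref{th:norm} with $r=12\sqrt\nu$ and $R=72\sqrt{k\nu}$. If a partial sum of norm above $R$ is reported, reject.
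\State Accept if and only if the resulting estimate of $Z=(Q_+-Q_-)/4$ is at most $2\Delta$.
\end{algorithmic}
\end{algorithm}

The coordinator does not know the weights, so Step 3 needs one more lemma, which is proved in Section~\ref{sub:weights}.

\begin{lemma}\label{lem:weights}
All uses of $W^{\pm1}$ in Step 3 can be implemented with $\tilde O(1+1/(\alpha\sqrt k))$ qubits per player, while adding at most $0.02$ to the error probability.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Step 2 costs $\tilde O(1)$ bits per player. In Step 3 we have $rR/\Delta=O(1/(\alpha\sqrt k))$, and $1/(\alpha\sqrt k)=18n/(k^{3/2}t\epsilon^2)$. The cost is therefore as claimed.

The sum in Step 2 has mean $ku(p-q)$, and the variances of its coordinates add up to $2ku$. With probability at least $0.99$ it is within $15\sqrt{ku}$ of its mean. So, except with probability $0.02$, Step 2 lets the case $p=q$ through and rejects the case $u\|p-q\|^2>45^2$.

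If $p=q$, the contributions of the sites to $T^{(1)}\pm T^{(2)}$ are independent and have mean zero. Each is a signed sum of four vectors of expected squared norm at most $2\nu$, so its expected squared norm is at most $32\nu$. By Doob's maximal inequality, all partial sums over sites have norm at most $60\sqrt{k\nu}$ with probability at least $0.99$. All partial sums over players then have norm at most $72\sqrt{k\nu}$. If $p$ and $q$ are far, a rejection in Step 3 is the right answer anyway.

When Step 4 is reached, the estimate of $Z$ has error at most $\Delta/2$ unless one of the two runs of Theorem~\ref{th:norm} failed. Lemma~\ref{lem:stat} then shows that the answer is correct. All the error probabilities add up to less than $0.2$.

Finally we remove the shared randomness by Newman's argument \cite{New91}. There are $n^{2kt}$ possible inputs. By Hoeffding's inequality there is a list of $O(kt\log n)$ offset vectors such that a random entry of the list gives every input the original acceptance probability up to $0.01$. The coordinator picks an entry and sends its index to the players.
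\end{proof}

\subsection{Estimating the Norm of a Sum}\label{sub:norm}

We now prove Theorem~\ref{th:norm}. The parties first run Lemma~\ref{lem:ams}, and stop with a report if a partial sum is marked large. We may thus assume that all partial sums have norm below $2R$. We describe an ideal protocol that sends whole registers with $D$ modes, and truncate them afterwards.

Let $\eta=r/R$ and let $\lambda>0$ be a parameter with $\lambda^2\le1/\Delta$. The following exchange adds $\lambda x_j$ to the coordinator's bus.

\begin{algorithm}[H]
\caption{\bf Protocol for adding the vector of player $j$}
\begin{algorithmic}[1]
\State The coordinator applies $\mathcal B_\eta$ to the bus $\ket\beta$ and a fresh register $\ket0$. This gives $\ket{\sqrt{1-\eta}\,\beta}\ket{\sqrt\eta\,\beta}$. It sends the second register to player $j$.
\State The player applies $\mathcal D(g)$ with $g=\lambda x_j/\sqrt\eta$ and returns the register.
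\State The coordinator applies $\mathcal B_\eta^{-1}$ and obtains
\[
e^{\ii\im\langle\beta,\lambda x_j\rangle}\;\ket{\beta+\lambda x_j}\;\ket{\sqrt{1-\eta}\,g}.
\]
\end{algorithmic}
\end{algorithm}

The second register ends in a state that does not depend on $\beta$, so it can be set aside without disturbing a superposition of different amplitudes. A \emph{pass} runs this exchange for $j=1,\dots,m$. Since the $x_j$ are real, a pass maps $\ket\beta$ to $e^{\ii\im\langle\beta,\lambda S\rangle}\ket{\beta+\lambda S}$.

The coordinator starts with an empty bus and a uniform superposition of $c=\pm1$. It performs a pass, then $W^2$, then a second pass, then $W^{-1}$. In the branch $c$, with products taken coordinatewise, the bus evolves as
\[
\ket0\to\ket{\lambda S}\to\ket{\lambda e^{-\ii c\varphi}S}\to e^{\ii c\lambda^2Q}\ket{\lambda(1+e^{-\ii c\varphi})S}\to e^{\ii c\lambda^2Q}\ket{2\lambda\cos(\varphi/2)S}.
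\]
Here we used $\im\langle\lambda e^{-\ii c\varphi}S,\lambda S\rangle=c\lambda^2\sum_l S_l^2\sin\varphi_l=c\lambda^2Q$. The final bus is the same in both branches, so the qubit is left in a pure state with relative phase $2\lambda^2Q$. We record for later that whenever $W^{\pm1}$ is applied, the bus in each branch is a coherent state with
\begin{equation}\label{eq:intensity}
|\beta_l|^2\le4S_l^2/\Delta\qquad\text{for all }l.
\end{equation}

We recover $Q$ by Kitaev's phase estimation \cite{Kit95}. Put $\vartheta=Q/(4R^2)\in[0,1]$, and let $L\ge0$ be the least integer with $2R^22^{-L}\le\Delta$. For $s=1,\dots,L$ we take $\lambda^2=2^s/(8R^2)\le1/\Delta$, so that the phase is $2^s\vartheta$. With $O(\log(L+2))$ repetitions for each $s$, measured in two bases, we learn all these phases modulo $2\pi$ within $1/2$, with probability at least $0.999$. If the real number $2^{s-1}\vartheta$ is known within $1/2$, then this determines the real number $2^s\vartheta$ within $1/2$. Starting from $|\vartheta-1/2|\le1/2$, we get $\vartheta$ within $2^{-L-1}$, and hence $Q$ within $\Delta$.

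It remains to bound the messages. The bus always satisfies $\|\beta\|\le4\lambda R$. In each branch, every message is therefore a coherent state whose amplitude has norm at most
\[
\sqrt\eta\cdot4\lambda R+\lambda r/\sqrt\eta=5\lambda\sqrt{rR}.
\]
Its number of photons is Poisson with mean at most $25rR/\Delta$. In the actual protocol, the sender moves the subspace with at most $N$ photons into $\lceil N\log_2(D+1)\rceil$ qubits and sends only those. There are $O(mL\log(L+2))$ messages. By \eqref{eq:tail} and the hybrid argument, some $N=O(rR/\Delta+\log(m(L+2)))$ keeps the final state within $0.001$ of the ideal one. The private registers can likewise be cut off at a high photon number, which costs no communication. This proves Theorem~\ref{th:norm}.\qed

\subsection{Implementing the Weight Gate}\label{sub:weights}

We prove Lemma~\ref{lem:weights}. If $K=1$, all weights equal $1$ and there is nothing to do. Assume $K\ge2$, so that $K\le2C_0/(\alpha^2u)$.

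The \emph{short list} of a player consists of the elements of its third batch whose window contains the player's site. Its size is a sum of independent indicators with mean at most $uK/k=O(1/(\alpha^2k))$. By \eqref{eq:tail}, with probability at least $0.99$ all short lists have size at most some $N'=\tilde O(1+1/(\alpha^2k))$.

Let $J_i$ be the first site in the window of $i$ at which $i$ occurs in a third batch, if there is one. For parameters $N$ and $h$ chosen below, call a set $\LL\subseteq[n]$ \emph{light} if $|\LL|\le N$ and every site $j$ has at most $h$ elements $i\in\LL$ with $J_i=j$. Subsets of light sets are light.

To apply $W^{\pm1}$ to $\ket c\ket{\mathbf n}$, the coordinator needs $\tau_i$ only for the set $\LL$ of elements that have a photon in one of their modes. It runs the following loop coherently for $j=1,\dots,2k$. An element $i\in\LL$ is \emph{active} if $o_i<j<o_i+K$ and it has not been found yet. Using Lemma~\ref{lem:intersect} with the bounds $N,N',h$, the coordinator intersects the set of active elements with each of the two short lists at site $j\bmod k$. The elements found get $\tau_i=j-o_i$, and the elements never found get $\tau_i=K$. The coordinator then applies the phase, and the parties run the loop backwards.

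If $\LL$ is light, all promises of Lemma~\ref{lem:intersect} hold. The values $\tau_i$ are then correct with certainty, so the procedure applies exactly $W^{\pm1}$ and restores its workspace.

We show that $\LL$ is almost always light. Fix the first two batches and the sum $S=T^{(1)}\pm T^{(2)}$, which we may assume has norm below $2R$. Let $\LL^*$ be the set of elements that receive a photon when the counts $n_l\sim\Poi(4S_l^2/\Delta)$ are drawn independently. By \eqref{eq:intensity}, for every value of the offsets and the third batches, $\LL^*$ stochastically contains the set $\LL$ of the ideal state. Its expected size is at most $16R^2/\Delta=O(1/\alpha)$.

The set $\LL^*$ is independent of the $J_i$. These are independent of each other, and $\Pr[J_i=j]\le1/k$ by the cyclic symmetry of the sites. By \eqref{eq:tail}, for any $\zeta\in(0,1/2)$ we can therefore choose
\[
N=O\big(1/\alpha+\log(1/\zeta)\big),\qquad h=O\big(N/k+\log(k/\zeta)\big)
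\]
so that $\LL^*$ is light with probability at least $1-\zeta$. By the hybrid argument and Jensen's inequality, each use of the gate contributes an expected error of at most $2\sqrt\zeta$. There are $\tilde O(1)$ uses, so an inverse polylogarithmic $\zeta$ makes the total at most $0.01$.

Each player takes part in $\tilde O(1)$ runs of Lemma~\ref{lem:intersect}, and
\[
h\min(N,N')=\tilde O\big(N'+N^2/k\big)=\tilde O\big(1+1/(\alpha^2k)\big).
\]
Taking the square root gives the claimed cost.\qed

\subsection{Gaussian Mean Testing}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:gauss}]
Let $S$ be the sum of the samples. The variable $\|S\|^2/k$ has mean $d+k\|\mu\|^2$ and variance $2d+4k\|\mu\|^2$. Since $k\epsilon^2\ge C\sqrt d$, Chebyshev's inequality shows that with probability at least $0.99$ the quantity $\|S\|^2-kd$ is at most $k^2\epsilon^2/4$ if $\mu=0$, and at least $3k^2\epsilon^2/4$ if $\|\mu\|\ge\epsilon$.

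Put $r=\sqrt d+\sqrt{2\ln(100k)}$ and $R=10r\sqrt k$. If $\mu=0$, then by Gaussian concentration and Doob's inequality, with probability at least $0.98$ all samples have norm at most $r$ and all partial sums have norm at most $R$. The coordinator rejects if a player announces a norm above $r$. Otherwise it applies Theorem~\ref{th:norm} with unit weights and $\Delta=k^2\epsilon^2/5$, and accepts only if it gets an estimate below $kd+k^2\epsilon^2/2$. The cost follows from $rR/\Delta=\tilde O(d/(k^{3/2}\epsilon^2))$.
\end{proof}

\section{Quantum Lower Bound}

This section proves Theorem~\ref{th:lb} and the lower bounds in Theorem~\ref{th:gauss}.

\subsection{Correlation Problem}

For $\rho\in[0,1)$, let $P_\rho$ be the distribution of the $m$ inputs
\[
X_j=\mu+\sqrt{1-\rho}\;Y_j,\qquad\text{where }\mu\sim\Nor(0,\rho I_d)\text{ and }Y_j\sim\Nor(0,I_d)\text{ are independent}.
\]
Every input is standard Gaussian, and any two have correlation $\rho$ in each coordinate. The \emph{advantage} of a protocol is the absolute difference between its acceptance probabilities under $P_0$ and $P_\rho$.

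\begin{theorem}\label{th:corr}
Let $m\ge2$, $d\ge1$ and $\rho\le1/10$.
\begin{enumerate}
\item[(a)] A quantum protocol of total cost $B$ has advantage at most $1/20+O\big((B+m)\rho\sqrt m\big)$.
\item[(b)] A classical protocol of total cost $B$ has advantage at most $\rho\sqrt{2mB}$.
\end{enumerate}
\end{theorem}

By averaging, it is enough to prove both parts with all classical randomness fixed. Part (a) is proved in the next subsection and part (b) in Appendix~\ref{app:classical}.

\subsection{Main Technical Result}

The next theorem makes an assumption about each player separately. The dependence between different players is arbitrary.

\begin{theorem}\label{th:path}
Let $U_1,\dots,U_m,V_1,\dots,V_m$ be jointly distributed random vectors in $\RR^d$ such that, for each $j$, the vector $V_j$ is standard Gaussian and independent of $U_j$. Let $Y_1,\dots,Y_m$ be fresh independent standard Gaussian vectors. Let $F(z)$ be the probability that a quantum protocol of total cost $B$ accepts the inputs
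\[
X_j(z)=U_j+zV_j+\sqrt{1-z^2}\;Y_j.
\]
Then $|F(z)-F(z')|\le1/20+C_1(B+m)|z-z'|$ for all $z,z'\in[-1/2,1/2]$, where $C_1$ is an absolute constant.
\end{theorem}

We need two lemmas. The first is a multiparty form of the decomposition of Yao and Kremer \cite{Yao93,Kre95}. What matters is that the operator of each player is indexed by that player's own calls only.

\begin{lemma}\label{lem:decomp}
A protocol of total cost $B$ with initial state $\psi$ accepts $x$ with probability $\langle\psi,E(x)\psi\rangle$, where $0\preceq E(x)\preceq I$ and
\[
E(x)=\sum_{\pi}C_\pi\otimes A_{1,\pi_1}(x_1)\otimes\dots\otimes A_{m,\pi_m}(x_m).
\]
The sum ranges over the tuples of words $\pi_1,\dots,\pi_m$ over a $16$-letter alphabet with total length at most $B$. There are at most $2^m32^B$ such tuples. All $C_\pi$ and $A_{j,\pi_j}(x_j)$ have norm at most $1$.
\end{lemma}

\begin{proof}
We regard the message qubit as part of the coordinator's register. Write the unitary of player $j$ in its $s$-th call as $\sum_{a,a'\in\{0,1\}}\ket{a'}\langle a|\otimes M^{a,a'}_{j,s}(x_j)$. For a word $\sigma_j$ of pairs $(a,a')$, let $M_{j,\sigma_j}(x_j)$ be the product of the corresponding blocks. It has norm at most $1$. For each accepting sequence $o$ of the coordinator's outcomes, the Kraus operator of the whole run has the form $\sum_\sigma N_{o,\sigma}\otimes\bigotimes_jM_{j,\sigma_j}(x_j)$. Here $N_{o,\sigma}=0$ unless each $|\sigma_j|$ equals the number of calls to $j$ in $o$. Hence
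\[
E(x)=\sum_{\sigma,\sigma'}\Big(\sum_oN_{o,\sigma}^\dagger N_{o,\sigma'}\Big)\otimes\bigotimes_jM_{j,\sigma_j}(x_j)^\dagger M_{j,\sigma'_j}(x_j).
\]
For fixed $\sigma$, the $N_{o,\sigma}$ are Kraus operators of a trace-nonincreasing process. It is the process in which the $s$-th call to $j$ is replaced by the operator $\ket{a'}\langle a|$ given by the $s$-th letter of $\sigma_j$, or by $0$ if there is no such letter. So $\sum_oN_{o,\sigma}^\dagger N_{o,\sigma}\preceq I$, and by Cauchy--Schwarz the operator in parentheses has norm at most $1$. It vanishes unless $|\sigma_j|=|\sigma'_j|$ for all $j$, in which case we pair the letters of $\sigma_j$ and $\sigma_j'$ to form $\pi_j$. The number of tuples is at most $\binom{B+m}m16^B\le2^m32^B$.
\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $f$ be holomorphic in the open unit disk, and let $L\ge1$. Suppose that $|f(z)|\le1$ for real $z$, and $|f(z)|\le e^L$ for complex $|z|\le3/4$. Then $|f'|=O(L)$ on $[-1/2,1/2]$.
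\end{lemma}

\begin{proof}
The Taylor coefficient of order $s$ is at most $e^L(4/3)^s$ in absolute value. So a Taylor polynomial $g$ of degree $M=O(L)$ satisfies $|f-g|\le1$ on the disk $|z|\le0.6$. Then $|g|\le2$ on $[-0.6,0.6]$, and Bernstein's inequality gives $|g'|\le2M/\sqrt{0.36-0.25}\le7M$ on $[-1/2,1/2]$. On the same interval, Cauchy's estimate gives $|(f-g)'|\le10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:path}]
We condition on $\omega=(U_1,\dots,U_m,V_1,\dots,V_m)$. The operators defined below depend on $\omega$, and $\E$ denotes the expectation over $\omega$.

\emph{Step 1: complex values of $z$.} Fix a player $j$ and a word $\xi$. Expand the bounded matrix-valued function $y\mapsto A_{j,\xi}(U_j+y)$ in Hermite polynomials, and let $A_{j,\xi,s}$ be its component of degree $s$, evaluated at $y=V_j$. Put
\[
H_{j,\xi}=\sum_{s\ge0}A_{j,\xi,s}^\dagger A_{j,\xi,s},\qquad A^z_{j,\xi}=\sum_{s\ge0}z^sA_{j,\xi,s}.
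\]
Given $U_j$, the vector $V_j$ is standard Gaussian. Parseval's identity and $\|A_{j,\xi}(\cdot)\|\le1$ therefore give $\E H_{j,\xi}\preceq I$. In particular $H_{j,\xi}$ is almost surely finite, and then $A^z_{j,\xi}$ is holomorphic for $|z|<1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:single}
(A^z_{j,\xi})^\dagger A^z_{j,\xi}\preceq\frac{H_{j,\xi}}{1-|z|^2}\preceq3H_{j,\xi}\qquad\text{for }|z|\le3/4.
\end{equation}
For real $z\in(-1,1)$, Mehler's formula says that $A^z_{j,\xi}$ is the conditional expectation of $A_{j,\xi}(X_j(z))$ given $\omega$. The inputs are independent given $\omega$. So for real $z$ the operator
\[
E^z=\sum_\pi C_\pi\otimes A^z_{1,\pi_1}\otimes\dots\otimes A^z_{m,\pi_m}
\]
is the conditional expectation of $E(X(z))$. Thus $\|E^z\|\le1$ and $F(z)=\E\langle\psi,E^z\psi\rangle$ for real $z$.

\emph{Step 2: projecting the initial state.} For complex $z$ the operator $E^z$ can be very large, but we show that it is small enough on most of $\psi$. Define
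\[
G_j=I+\sum_{|\xi|\le B}32^{-|\xi|}H_{j,\xi},\qquad G=I\otimes G_1\otimes\dots\otimes G_m\succeq I.
\]
There are $16^s$ words of length $s$, so $\E G_j\preceq3I$. The $G_j$ act on different registers, so $\ln G=\sum_j\ln G_j\preceq\sum_j(G_j-I)$. Since $\psi$ does not depend on $\omega$, we get $\E\langle\psi,(\ln G)\psi\rangle\le2m$. Let $\Pi$ be the projector onto the eigenspaces of $G$ with eigenvalue at most $e^{3200m}$. Then $I-\Pi\preceq(\ln G)/(3200m)$, and hence
\begin{equation}\label{eq:project}
\E\|\psi-\Pi\psi\|\le\big(\E\|\psi-\Pi\psi\|^2\big)^{1/2}\le1/40.
\end{equation}
Tensor products preserve inequalities between positive semidefinite operators. So for $|z|\le3/4$, inequality \eqref{eq:single} and $H_{j,\xi}\preceq32^{|\xi|}G_j$ show that every term $M$ of the sum defining $E^z$ satisfies $M^\dagger M\preceq3^m32^BG$. Therefore
\[
\|E^z\Pi\|\le2^m32^B\big(3^m32^Be^{3200m}\big)^{1/2}=e^{O(B+m)}.
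\]

\emph{Step 3: conclusion.} The projector $\Pi$ does not depend on $z$. For almost every $\omega$, the function $f(z)=\langle\psi,E^z\Pi\psi\rangle$ thus satisfies the hypotheses of Lemma~\ref{lem:bernstein} with $L=O(B+m)$. Hence $|f(z)-f(z')|\le C_1(B+m)|z-z'|$. By \eqref{eq:project}, $|F(z)-\E f(z)|\le1/40$ for every real $z\in(-1,1)$, and the theorem follows.
\end{proof}

To get the factor $\sqrt m$ in Theorem~\ref{th:corr}(a), we start the path at negatively correlated inputs. The correlation is then already growing at speed about $1/\sqrt m$ when the path goes through $P_0$.

\begin{proof}[Proof of Theorem~\ref{th:corr}(a)]
Let $v,g_1,\dots,g_m$ be independent standard Gaussian vectors, and let $\bar g$ be the average of the $g_j$. Take $U_j=(g_j-\bar g)/2$ and $V_j=v$. The inputs $X_j(z)$ are centered and jointly Gaussian, and different coordinates are independent. In each coordinate, the variance is $\sigma^2=5/4-1/(4m)$, and the covariance of two players is $z^2-1/(4m)$. After division by $\sigma$, the inputs thus have distribution $P_0$ at $z_0=1/(2\sqrt m)$, and distribution $P_\rho$ at $z_1=(z_0^2+\sigma^2\rho)^{1/2}\le1/2$. Since
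\[
z_1-z_0\le\frac{\sigma^2\rho}{2z_0}\le\frac54\,\rho\sqrt m,
\]
Theorem~\ref{th:path} gives the claim.
\end{proof}

\subsection{Reductions to the Testing Problems}

A protocol with cost $b\ge1$ per player has $B+m\le2mb$. By Theorem~\ref{th:corr}, an advantage of at least $1/10$ requires
\begin{equation}\label{eq:perplayer}
b=\Omega\Big(\frac1{m^{3/2}\rho}\Big)\text{ qubits},\qquad\text{or}\qquad b=\Omega\Big(\frac1{m^2\rho^2}\Big)\text{ bits}.
\end{equation}
Every correct testing protocol has $b\ge1$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:gauss}]
We may assume $k\epsilon^2\le cd$ for a small constant $c$, since otherwise the bounds follow from $b\ge1$. Put $\rho=10^5\epsilon^2/d\le1/10$. A random $\mu\sim\Nor(0,\rho I_d)$ has norm below $\epsilon$ with probability at most $(e/10^5)^{d/2}\le0.01$. The distribution $P_\rho$ differs from $k$ samples of $\Nor(\mu,I_d)$ only in the variance of the noise, which is $1-\rho$ in place of $1$. By Pinsker's inequality the total variation distance is at most $\rho\sqrt{kd}\le10^5\epsilon\sqrt c\le0.01$. A protocol for \GT{} therefore has advantage at least $1/3-0.02$, and \eqref{eq:perplayer} with $m=k$ gives both bounds.
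\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Put $m=2k$, $d=\lfloor n/2\rfloor$, $s=\lceil6t/d+\log_2(200kd)\rceil$ and $\rho=10^6s\epsilon^2$. Since $t\ge n$, we have $\rho=\tilde O(t\epsilon^2/n)$. If $\rho>1/10$, the bounds follow from $b\ge1$. Otherwise it suffices to turn a protocol for \CT{} into one with advantage at least $1/10$.

A player converts its input $x\in\RR^d$ into $t$ elements of $[d]\times\{\pm1\}$, which we view as a subset of $[n]$. For each $i\in[d]$ it draws independent standard Gaussians $g_{i,1},\dots,g_{i,s}$, with average $\bar g_i$, and sets
\[
y_{i,l}=\frac{x_i}{\sqrt{s(1-\rho)}}+g_{i,l}-\bar g_i.
\]
It then draws $t$ uniform indices from $[d]$, and turns the $l$-th occurrence of $i$ into the sample $(i,\operatorname{sgn}y_{i,l})$. If $l>s$, it uses an arbitrary sign. By \eqref{eq:tail}, this happens to some player with probability at most $2kd\,2^{-s}\le0.01$.

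Under $P_\rho$ and given $\mu$, the $y_{i,l}$ of all players are independent with distribution $\Nor(\theta_i,1)$, where $\theta=\mu/\sqrt{s(1-\rho)}$. Up to total variation distance $0.01$, the players therefore obtain independent samples from
\[
p_\theta(i,\pm1)=\Phi(\pm\theta_i)/d,
\]
where $\Phi$ is the standard Gaussian distribution function. A player who first negates its input obtains samples from $p_{-\theta}$. We have
\[
\|p_\theta-p_{-\theta}\|_1=\frac2d\sum_i|2\Phi(\theta_i)-1|\ge\frac1d\sum_i\min(1,|\theta_i|).
\]
Each $\theta_i$ is a centered Gaussian with standard deviation at least $1000\epsilon$, so $\Pr[|\theta_i|<2\epsilon]\le0.002$. By Markov's inequality, with probability at least $0.99$ half or more of the $|\theta_i|$ are at least $2\epsilon$. In that case $\|p_\theta-p_{-\theta}\|_1\ge\epsilon$.

Now consider two protocols. In the first, all players convert their inputs and run the tester. The second is the same, except that $B_1,\dots,B_k$ first negate their inputs. Under $P_0$ the two protocols accept with the same probability. Under $P_\rho$ the first accepts with probability at least $2/3-0.01$, and the second with probability at most $1/3+0.02$. So one of them has advantage at least $0.15$, and \eqref{eq:perplayer} completes the proof.
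\end{proof}

\appendix

\section{Analysis of the Statistic}\label{app:stat}

This appendix proves Lemma~\ref{lem:stat}. We first show that the features $\phi$ distinguish Poisson distributions.

\begin{lemma}\label{lem:feature}
There is an absolute constant $c>0$ such that, for all $a,a'\ge0$,
\[
\big\|\E\phi(\Poi(a))-\E\phi(\Poi(a'))\big\|^2\ge\frac{c\,(a-a')^2}{1+a+a'+(a-a')^2}.
\]
\end{lemma}

\begin{proof}
Assume $g=a'-a\ge0$. Since $1-e^{-y}\ge\frac12\min(1,y)$, it suffices to find a coordinate in which the expectations differ by $\Omega(1-e^{-g/\sqrt{1+a}})$. If $a<9$, coordinate $0$ works, as the difference there is $e^{-a}(1-e^{-g})$.

If $a\ge9$, take coordinate $b=\lfloor\sqrt a\rfloor-2\ge1$. It indicates the event $b^2\le x<(b+1)^2$. There are $2b+1\ge\sqrt a/2$ such integers $x$, and all lie in $[a-6\sqrt a,\,a-\sqrt a]$. For each of them, $x!\le e\sqrt x\,(x/e)^x$ and $\ln(a/x)\ge1-x/a$ give
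\[
\Pr[\Poi(a)=x]\ge\frac{e^{-(a-x)^2/a}}{e\sqrt x}\ge\frac{e^{-37}}{\sqrt a}.
\]
Moreover,
\[
\frac{\Pr[\Poi(a')=x]}{\Pr[\Poi(a)=x]}=e^{-g}\Big(1+\frac ga\Big)^x\le e^{-g(1-x/a)}\le e^{-g/\sqrt a}.
\]
Summing over $x$, the difference is at least $\frac12e^{-37}(1-e^{-g/\sqrt a})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
Put
\[
s_i=u(p_i+q_i),\quad g_i=u|p_i-q_i|,\quad v_i=1-e^{-s_i},\quad \delta_i=\|\E\phi(\Poi(up_i))-\E\phi(\Poi(uq_i))\|.
\]
Then $\sum_is_i=2u$ and $v_i\le\min(1,s_i)$. The variable $\tau_i$ is the minimum of $K$ and a geometric variable with success probability $v_i$.

\emph{Mean and variance.} The vectors $T_i^{(b)}$ are independent of each other and of the weights. The mean $m_i$ of $T_i^{(b)}$ has norm $k\delta_i$. Since $\|\phi(x)\|^2=2$ for $x\ge1$, its covariance $\Sigma_i$ has trace at most $4kv_i$. The variance of $\langle T_i^{(1)},T_i^{(2)}\rangle$ is $\tr\Sigma_i^2+2\langle m_i,\Sigma_im_i\rangle$. With $\sigma^2=\sum_i(4kv_iw_i)^2$, we obtain
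\begin{equation}\label{eq:moments}
\bar Z:=\E[Z\mid w]=k^2\sum_iw_i\delta_i^2,\qquad \operatorname{Var}[Z\mid w]\le\sigma^2+2\sigma\bar Z.
\end{equation}

\emph{The mean is large in the far case.} Suppose that $\sum_ig_i\ge u\epsilon$ and $\sum_ig_i^2\le45^2u$. Let $\bar w_i=1/(1+200Kv_i)$. A union bound gives $\Pr[w_i<\bar w_i]\le K\bar w_iv_i\le1/200$. By Markov's inequality, $\sum_iw_i\delta_i^2\ge\frac12\sum_i\bar w_i\delta_i^2$ with probability at least $0.99$. By Cauchy--Schwarz and Lemma~\ref{lem:feature},
\[
c\,u^2\epsilon^2\le\Big(\sum_i\bar w_i\delta_i^2\Big)\Big(\sum_i(1+s_i+g_i^2)(1+200Kv_i)\Big).
\]
Since $v_i(1+s_i+g_i^2)\le2s_i+g_i^2$, the last factor is $O(n+Ku)$, which is $O(n+u)$ by \eqref{eq:params}. The implied constant does not depend on $C_0$. Also $k^2u^2\epsilon^2/(n+u)\ge\alpha k\nu/2$. So we can fix an absolute constant $c_0$ such that $\bar Z\ge8c_0\alpha k\nu=8\Delta$ with probability at least $0.99$.

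\emph{The variance is small in both cases.} We have $v_i^2\,\E\tau_i^2\le\min(K^2v_i^2,2)$. Hence
\[
\E\sigma^2\le16k^2\sum_i\min\Big(v_i^2,\frac2{K^2}\Big)\le48k^2\min\Big(n,\frac uK\Big)\le\frac{48k^2\alpha^2\nu^2}{C_0}=\frac{48\Delta^2}{c_0^2C_0}.
\]
The third inequality follows from $\alpha^2n\ge C_0$ if $\nu=n$, and from the definition of $K$ if $\nu=u$. We fix $C_0$ so large that $\sigma\le\Delta/1000$ with probability at least $0.99$.

Condition on weights with these properties and apply Chebyshev's inequality with \eqref{eq:moments}. If $p=q$, then $\bar Z=0$, and $Z\le\Delta$ with probability at least $0.99$. In the far case, $Z\ge\bar Z/2\ge4\Delta$ with probability at least $0.99$.
\end{proof}

\section{The Classical Lower Bound}\label{app:classical}

This appendix proves Theorem~\ref{th:corr}(b). Let $\gamma=\Nor(0,I_d)$. We use Talagrand's inequality \cite{Tal96}: for every distribution $\gamma'$ on $\RR^d$, there is a coupling of $Y\sim\gamma$ and $X\sim\gamma'$ with $\E\|X-Y\|^2\le2\KL(\gamma'\|\gamma)$.

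Under $P_\rho$, each coordinate has the $m\times m$ covariance matrix $\Sigma$ with diagonal entries $1$ and other entries $\rho$. The matrix $M=\Sigma^{-1}-I$ has diagonal entries $(m-1)\rho\kappa$ and other entries $-\kappa$, where
\[
\kappa=\frac\rho{(1-\rho)(1+(m-1)\rho)}\le2\rho.
\]
Up to an additive constant, $\ln(dP_0/dP_\rho)$ equals $\Lambda(x)=\frac12\sum_{j,l}M_{jl}\langle x_j,x_l\rangle$.

A deterministic protocol partitions the inputs into at most $2^B$ rectangles $\Rect=\Rect_1\times\dots\times\Rect_m$. Fix one of positive measure. Let $h_j=\ln(1/\gamma(\Rect_j))$, and let $a_j$ be the mean of $\gamma$ conditioned on $\Rect_j$. Talagrand's inequality gives a random map that sends $\gamma$ to this conditional distribution with expected squared displacement at most $2h_j$. Draw $Y\sim P_\rho$ and apply these maps independently to the $Y_j$. Call the result $X$ and its distribution $P'$.

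The same maps send $P_0$ to $P_0(\cdot\mid\Rect)$. By data processing, $\KL(P'\|P_0(\cdot\mid\Rect))\le\KL(P_\rho\|P_0)$. Since $P'$ is supported on $\Rect$,
\begin{align*}
\ln\frac1{P_\rho(\Rect)}\le\KL(P'\|P_\rho)
&=\KL(P'\|P_0(\cdot\mid\Rect))+\ln\frac1{P_0(\Rect)}+\E\ln\frac{dP_0}{dP_\rho}(X)\\
&\le\ln\frac1{P_0(\Rect)}+\E[\Lambda(X)-\Lambda(Y)].
\end{align*}
Let $\xi=X-Y$. Then $\Lambda(X)-\Lambda(Y)=\Lambda(\xi)+\sum_j\langle\xi_j,(MY)_j\rangle$. The matrix $M\Sigma=I-\Sigma$ has zero diagonal, so $(MY)_j$ is a centered Gaussian independent of $Y_j$, and hence of $\xi_j$. The last sum therefore has mean zero.

For $j\ne l$, expand $\E[\xi_j\mid Y_j]$ and $\E[\xi_l\mid Y_l]$ in Hermite polynomials. The constant terms are $a_j$ and $a_l$, and the inner product of the components of degree $s$ is multiplied by $\rho^s$. Thus
\[
\E\langle\xi_j,\xi_l\rangle\ge\langle a_j,a_l\rangle-2\rho\sqrt{h_jh_l}\ge\langle a_j,a_l\rangle-\rho(h_j+h_l).
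\]
Using $\E\|\xi_j\|^2\le2h_j$ and $\sum_jh_j=\ln(1/P_0(\Rect))$, we conclude that
\[
\ln\frac{P_0(\Rect)}{P_\rho(\Rect)}\le\E\Lambda(\xi)\le2(m-1)\rho\kappa\,\ln\frac1{P_0(\Rect)}-\frac\kappa2\sum_{j\ne l}\langle a_j,a_l\rangle.
\]
Now average over the rectangles with weights $P_0(\Rect)$. Under $P_0$ the inputs are independent within each rectangle, so the average of $\langle a_j,a_l\rangle$ is the expected inner product of inputs $j$ and $l$, which is $0$. The average of $\ln(1/P_0(\Rect))$ is at most $B\ln2$. The divergence between the two distributions of transcripts is therefore at most $4m\rho^2B$. By Pinsker's inequality the advantage is at most $\rho\sqrt{2mB}$.\qed

\end{document}
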